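\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}
\def\TT{\mathbb T}\def\Alt{\mathfrak A}\def\BG{\mathbb B_3}
\def\SL{\operatorname{SL}}\def\PSL{\operatorname{PSL}}
\def\Sk{\operatorname{Sk}}\def\bpi{\bar\pi}\def\tH{\tilde H}

\title[Sextics with a type $\bE_8$ point and beyond]
{Sextics with a type $\bE_8$ singular point:\\
higher degrees and arbitrary ground fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev found the fundamental groups of the complex simple sextics with a
type $\bE_8$ point. We extend his theorem in two directions. First, we take
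curves of any even degree $d$ with a cusp of type $(d-3,d-1)$. If the other
singular points have total Milnor number less than $\frac{11}5(d-1)$, the group
is abelian, apart from three explicit series. The constant is sharp, and
Degtyarev's two exceptional sextics lie on the boundary. Second, we determine
which reduced sextics with a type $\bE_8$ point have nonabelian tame fundamental
group, in every characteristic and with no condition on the other singularities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
The group of a reduced complex curve $B\subset\PP^2$ is
$\pi:=\pi_1(\PP^2\setminus B)$; we write $\bpi$ for its quotient by the center.
Our starting point is the main result of~\cite{E8}.

\begin{theorem}[Degtyarev]\label{th.D}
Let $B$ be a complex sextic whose singular points are simple, one of them of
type $\bE_8$. Then $\pi$ is abelian unless the set of singularities is
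\begin{equation}\label{eq.sets}
\bE_8\oplus\bA_4\oplus\bA_3\oplus2\bA_2\quad\text{or}\quad
\bE_8\oplus\bD_6\oplus\bA_3\oplus\bA_2.
\end{equation}
In these cases $\pi$ is, respectively, the central product
$\Z_{12}\odot\SL(2,\F_5)$ of order $720$ and $\Z\times\SL(2,\F_5)$.
\end{theorem}

A sextic with a type $\bE_8$ point is the case $d=6$ of the following condition.
\begin{itemize}
\item[$(*)$] $B$ is a reduced curve of even degree $d\ge6$ with a unibranch
point $P$ of multiplicity $d-3$, and the tangent $L$ at $P$ has intersection
index $d-1$ with $B$ at $P$.
\end{itemize}
Let $\mu'$ be the sum of the Milnor numbers of the singular points other
than~$P$. These points need not be simple. Let $\TT_n$ be the triangle group of
signature $(2,3,n)$, and let $\Alt_5=\TT_5$ be the alternating group.

\begin{theorem}\label{th.main}
Let $B$ be a complex curve satisfying $(*)$, with $\mu'<\frac{11}5(d-1)$. Then
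either $\pi$ is abelian or one of the following holds:
\begin{enumerate}
\item $d\equiv4\bmod6$, the curve has two components, and $\bpi\cong\TT_{d-3}$;
\item $d\equiv28\bmod30$, the curve is irreducible, $\bpi\cong\Alt_5$, and
$[\pi,\pi]\cong\SL(2,\F_5)$;
\item $d\equiv36\bmod42$, the curve is irreducible, $\bpi\cong\Z_7\rtimes\Z_3$,
and $[\pi,\pi]\cong\Z_7$.
\end{enumerate}
Each case occurs in every degree listed. The singularities other than $P$ can
be taken to be, respectively,
\[
\tfrac{d-1}3(\bA_3\oplus\bA_2\oplus\bA_1),\qquad
\tfrac{d-1}3(\bA_4\oplus\bA_2),\qquad \tfrac{3(d-1)}7\bA_5.
\]
\end{theorem}

\begin{corollary}\label{cor.main}
Let $B$ be a complex curve satisfying $(*)$. If $\mu'<2(d-1)$, then $\pi$ is
abelian; this bound is sharp for $d\equiv4\bmod6$. If $B$ is irreducible and
$\mu'<\frac{11}5(d-1)$, then $\pi$ is finite.
\end{corollary}

Both statements are proved in~\ref{proof.main}, without a computer and
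independently of Theorem~\ref{th.D}. The sextics~\eqref{eq.sets} have $\mu'=11$,
so they lie exactly on the boundary of the range covered.

In degree six, we remove from Theorem~\ref{th.D} the hypotheses on the ground
field and on the other singular points. Let $\pi^t$ be the tame fundamental
group of $\PP^2\setminus B$, taken with respect to a normal crossing
compactification. The type of a singular point means the combinatorial type of
its embedded resolution.

\begin{theorem}\label{th.p}
Let $B$ be a reduced sextic with a type $\bE_8$ point over an algebraically
closed field of characteristic $p\ge0$. Then $\pi^t$ is nonabelian if and only
if either
\begin{enumerate}
\item $p\ne2,3,5$ and $B$ has one of the sets of singularities~\eqref{eq.sets},
or
\item $p\ne3,5$ and $B$ is projectively equivalent to $B_0=\{y^3+x^5y=0\}$.
\end{enumerate}
In the first case, $[\pi^t,\pi^t]\cong\SL(2,\F_5)$. Over $\C$ the same holds
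for~$\pi$, and the group of $B_0$ has $\bpi\cong\Z_3*\Z_5$.
\end{theorem}

The proof, given in~\ref{proof.p}, uses Theorem~\ref{th.D}. Reduction modulo
$p$ alone is not enough. For example, for $k=4,2,1$ and $p=15-2k$, the sextic
$y^3+x^5y+x^k=0$ has the singularities $\bE_8\oplus\bE_6\oplus\bA_6$,
$\bE_8\oplus\bA_{10}\oplus\bA_2$, and $\bE_8\oplus\bA_{12}$, respectively. These
sets have rank $20$ and do not occur over~$\C$. The reducible curve $B_0$, of
type $\bE_8\oplus\bE_{13}$, should be added to the remark on non-simple sextics
in~\cite{E8}.

The last theorem, proved in~\ref{proof.beyond}, concerns larger values
of~$\mu'$. Its first part shows that the inequality in Theorem~\ref{th.main}
cannot be relaxed. Its second part includes the second sextic~\eqref{eq.sets}
in an infinite series.

\begin{theorem}\label{th.beyond}
Let $d\equiv0\bmod6$, and consider complex curves satisfying $(*)$.
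\begin{enumerate}
\item If $d\equiv6\bmod30$, there is a curve with $\mu'=\frac{11}5(d-1)$ whose
group maps onto~$\Alt_5$.
\item Let $e=(d-3)/3$. There is a curve whose singularities other than $P$ are
$\bD_{2e+4}\oplus e\bA_3\oplus e\bA_2$ and whose group maps onto $\TT_{d-1}$.
\item If $d-1$ is prime and all singular points other than $P$ are double,
then $\pi$ is abelian unless $\mu'=(5d-8)/2$.
\end{enumerate}
\end{theorem}

Thus the finiteness of the commutant in Theorem~\ref{th.D} fails in every even
degree $d\ge10$ with $d\not\equiv2\bmod6$. For $d>6$, we do not classify the
groups with $\mu'\ge\frac{11}5(d-1)$, and we do not know whether an irreducible
curve satisfying $(*)$ can have an infinite group.

\subsection{Earlier work}
For the groups of irreducible complex sextics, see \cite{book} and
Akyol--Degtyarev~\cite{AD}. For curves of any degree with a point of
multiplicity $d-3$, Degtyarev studied the dihedral quotients~\cite{dihedral},
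and Degtyarev~\cite{Alexander} and \"U\c{c}er~\cite{Ucer} studied the Alexander
modules. These invariants do not detect a perfect commutant. Nori's
criterion~\cite{Nori} concerns the whole group, but has a smaller range: if the
points other than $P$ are ordinary cusps, it requires $\mu'<(4d-3)/3$.

We borrow the trigonal model and the insertion from \cite{dessins,E8}. The use
of the monodromy group as a genus zero subgroup of $\PSL(2,\Z)$, and of induced
curves, comes from~\cite{dihedral}. The homomorphism $\chi$ below is a variant
of the type specification of~\cite{Alexander}.

\subsection{Contents of the paper}
Section~\ref{S.class} reduces Theorem~\ref{th.main} to a few subgroups of index
$9$ and~$7$ in the modular group. Their groups are found in
Section~\ref{S.groups}. Section~\ref{S.p} treats sextics over an arbitrary
field.

\section{The classification}\label{S.class}

Put $q=d-1$ and $r=d-3$. These integers are odd and coprime. Except
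in~\ref{s.model} and Section~\ref{S.p}, the ground field is~$\C$.

\subsection{The trigonal model}\label{s.model}
Take $L$ for the line at infinity and $P$ for the common point of the lines
$x=\text{const}$. On the branch at $P$, the functions $x/y$ and $1/y$ have
orders $r$ and~$q$. The Newton polygon of a branch is a segment. Hence the
equation of $B$ involves only monomials $x^iy^j$ with $2i+qj\le3q$, and after
rescaling it is
\begin{equation}\label{eq.f}
\begin{gathered}
f=y^3+g_1(x)y^2+g_2(x)y+g_3(x),\\
\deg g_1<q/2,\qquad g_2\text{ monic of degree }q,\qquad\deg g_3<3q/2.
\end{gathered}
\end{equation}

A \emph{shift} is a substitution $y\mapsto y+h(x)$ with $\deg h<q/2$. Shifts
preserve the form~\eqref{eq.f}, the affine singular points, and the braid
monodromy. If $\deg g_3=q+k\ge q$, a shift by a multiple of $x^k$ lowers
$\deg g_3$. Thus every reduced polynomial~\eqref{eq.f} defines, after a shift,
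a curve satisfying $(*)$. A shift of $y^3+x^5y$ has degree six only if
$\deg h\le1$, so it then defines a curve projectively equivalent to~$B_0$.

\subsection{The presentation}
The braid group $\BG$ acts on the right on triples of elements of any group:
\[
(t_1,t_2,t_3)\sigma_1=(t_1t_2t_1^{-1},t_1,t_3),\qquad
(t_1,t_2,t_3)\sigma_2=(t_1,t_2t_3t_2^{-1},t_2).
\]
The product $\rho=t_1t_2t_3$ is invariant. Put $\delta=\sigma_2\sigma_1$ and
$\Delta=\sigma_1\delta$. Then
\[
(t_1,t_2,t_3)\delta=(\rho t_3\rho^{-1},t_1,t_2),
\]
and $\Delta^2=\delta^3$ acts as conjugation by~$\rho$. The braid $\sigma_1^k$
fixes a triple if and only if $t_1t_2t_1\cdots=t_2t_1t_2\cdots$, with $k$
factors on each side. We write this relation as $\{t_1,t_2\}_k=1$.

In the fiber $x=R\gg0$, the roots of $f$ divided by $R^{q/2}$ are close to
$0,\pm i$. Take a base point far out on the real axis, and let
$T=(\alpha_1,\alpha_2,\alpha_3)$ be the basis of straight lassoes, with
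$\alpha_2$ about the middle root. Let $M\subset\BG$ be the braid monodromy group
of $f$ in this basis. By van Kampen's theorem, $\pi_1(\C^2\setminus B)$ is
generated by $T$, with the relations $T\beta=T$ for $\beta\in M$. The monodromy
along $|x|=R$ is $\Delta^q$.

\begin{proposition}\label{prop.pres}
There is a central element $z\in\pi$ such that
\[
\pi/\langle z\rangle=
\langle u,v\mid u^r=v^q=1,\ T\beta=T\text{ for }\beta\in M\rangle.
\]
Here $T=(a_0,u^2,a_{-1})$, where $a_i=u^i(vu^{-1})u^{-i}$. One has $\rho=v^2$
and $T\Delta=vTv^{-1}$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the fundamental group of $\{|x|=R\}\setminus B$. It maps
onto~$\pi$. To obtain $\pi$, one imposes the braid relations and kills two loops
over the circle $|x|=R$. One is the loop $\gamma$ on a line
$y=\text{const}\gg0$. The other is the loop $\lambda$ on a generic line
$y=\kappa x$, which is an inverse meridian of~$L$.

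The middle root is $O(x)$. Subtracting it from $y$ and applying a small isotopy,
we replace $B$ over the circle by $y(y^2+x^q)=0$. The circle action
$(t^2x,t^qy)$ on the complement is free, and $y^2/x^q$ identifies the quotient
with $\C\setminus\{0,-1\}$. Let $z$ be the class of an orbit. It is central, and
$\Pi/\langle z\rangle$ is freely generated by a lasso $u$ about $0$ and a large
circle~$v$. On the fiber, the quotient map is the squaring map up to scale; this
gives the formula for~$T$.

A loop near $y=0$ or $y=\infty$ along which $x$ and $y$ wind $i$ and $j$ times
maps to a conjugate of $u^{2j-qi}$ or $v^{2j-qi}$, respectively. Thus $\lambda$
gives $u^{-r}$ and $\gamma$ gives $v^{-q}$. The last two formulas are identities
in the free group.
\end{proof}

The group $\bpi$ is generated by $u,v$, which have coprime odd orders. If it is
abelian, then it is cyclic, and $\pi$ is abelian.

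\emph{For the rest of this section, assume that $\pi$ is nonabelian.} Let $n$ be
the order of $v$ in $\bpi$, which is also that of~$\rho$. Then $n>1$ and
$n\mid q$.

Put $\tH=M\cdot\langle\Delta^2\rangle$. This group contains $\Delta$, as $q$ is
odd. For $\beta\in\tH$, one has
\[
T\beta=\rho^{\chi(\beta)}T\rho^{-\chi(\beta)}\quad\text{in }\pi.
\]
This defines a homomorphism $\chi\colon\tH\to\Z_n$ with $\chi(M)=0$ and
$\chi(\Delta^2)=1$.

\subsection{The singular fibers}
We recall the local data, see \cite{dihedral} or~\cite{book}. Call an affine
fiber $x=\text{const}$ \emph{double} or \emph{triple} if $f$ has a root of that
multiplicity in it. Let $\epsilon$ be the order of the discriminant at this
fiber, and let $k\ge0$ be the order of the pole of the $j$-invariant of the
cubic~$f$.
\begin{itemize}
\item[--] A double fiber has $\epsilon=k>0$, Milnor number $\epsilon-1$, and
monodromy conjugate to~$\sigma_1^k$.
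\item[--] A triple fiber has Milnor number $\epsilon-2$. If $k>0$, then
$\epsilon\ge k+6$. If $k=0$, the monodromy is conjugate to $\delta^{\epsilon/2}$
or $\Delta^{\epsilon/3}$.
\end{itemize}
The discriminant has degree $3q$. If there are $n_2$ double and $n_3$ triple
fibers, then
\begin{equation}\label{eq.mu}
\mu'=3q-n_2-2n_3.
\end{equation}

\begin{lemma}\label{lem.triple}
A triple fiber with $k=0$ has $\epsilon\ge8$.
\end{lemma}

\begin{proof}
Otherwise, its monodromy is conjugate to $\delta$, $\Delta$, $\delta^2$,
or~$\Delta^2$. Then $\Delta^4\in M$, whereas $\chi(\Delta^4)=2\ne0$.
\end{proof}

\subsection{The skeleton}
Let $H$ be the image of $\tH$ in $\Gamma=\BG/\langle\Delta^2\rangle=\PSL(2,\Z)$.
Assume that $j$ is not constant. Then $H$ has finite index $\iota$, and $j$
factors through a map $\varphi\colon\PP^1\to X_H$ to the modular curve of~$H$.
Put $N=\deg\varphi$, so that $\deg j=N\iota$.

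The \emph{skeleton} $\Sk$ is the ribbon graph whose darts (half-edges) are the
cosets in $H\backslash\Gamma$. Its vertices, edges, and regions are the orbits
of $\delta$, $\Delta$, and $\sigma_1=\Delta\delta^{-1}$, respectively. The
regions correspond to the cusps of~$X_H$. The base dart $o=H$ is fixed
by~$\Delta$. Let $\nu_2\ge1$ and $\nu_3$ be the numbers of darts fixed by
$\Delta$ and $\delta$, and let $c$ be the number of regions. Since $X_H$ is
rational, $\Sk$ is planar, and
\begin{equation}\label{eq.genus}
c=2+\frac\iota6-\frac{\nu_2}2-\frac{2\nu_3}3,\qquad
\nu_2\equiv\iota\bmod2,\qquad\nu_3\equiv\iota\bmod3.
\end{equation}

A region $S$ of size $s$ containing a dart $H\beta$ gives a braid
$\beta_S=\beta\sigma_1^s\beta^{-1}\in\tH$, well defined up to conjugation
in~$\tH$. Call $S$ \emph{twisted} if $\chi(\beta_S)\ne0$. If $S$ is untwisted,
the first two entries $t_1,t_2$ of $T\beta$ satisfy $\{t_1,t_2\}_s=1$ in~$\pi$.

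\begin{lemma}\label{lem.sum}
One has $6\sum_S\chi(\beta_S)\equiv\iota\bmod n$. If $\nu_3=0$, this holds
modulo~$3n$.
\end{lemma}

\begin{proof}
Let $\deg\colon\BG\to\Z$ be the exponent sum. The homomorphism
$6\chi-\deg\colon\tH\to\Z_{3n}$ descends to~$H$. It vanishes on elements of
order two, and it takes elements of order three to multiples of~$n$. Apply it
to the relation stating that the product of the standard elliptic and parabolic
generators of $H$ is~$1$.
\end{proof}

This proof uses only that $n$ is odd and $\chi(\Delta^2)=1$.

\begin{lemma}\label{lem.small}
One has $\iota>3$.
\end{lemma}

\begin{proof}
Let $S$ be the region of $o\delta$. The third entry of $T\delta$ is $\alpha_2$,
and $\sigma_1$ preserves it. Hence $\rho^{\chi(\beta_S)}$ commutes with
$\alpha_2$. As $\alpha_2$ and $\rho$ generate $\bpi$, this element is central,
so $S$ is untwisted.

Suppose that $\iota\le3$. If $\iota=1$, or if $\iota=3$ and $\nu_2=1$, then $S$
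has size one. In $\bpi$ one has $T\delta=(a_0a_1a_0^{-1},a_0,u^2)$, so $a_0=a_1$
and $\bpi$ is abelian. In the remaining case $\iota=\nu_2=3$, the only region is
$S$, and Lemma~\ref{lem.sum} gives $n=1$.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{prop.red}
If $\mu'<11q/5$, then $j$ is not constant, all regions are untwisted, $\nu_2=1$,
and $(\iota,\nu_3,n)$ is $(9,0,3)$ or $(7,1,7)$. Moreover, $\mu'\ge2q$.
\end{proposition}

\begin{proof}
Give a double fiber the weight $15$ and a triple fiber the weight
$30-4(\epsilon-k)$. By~\eqref{eq.mu}, the hypothesis says that the total weight
exceeds $4\sum k=4\deg j$. Singular fibers with $k=0$ have negative weight by
Lemma~\ref{lem.triple}. Hence $j$ has a pole and is not constant.

A triple fiber with $k>0$ has weight at most~$6$. So the fibers over any cusp of
$X_H$ have total weight at most $15N$. Consider a double fiber over a twisted
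cusp $S$, at which $\varphi$ has ramification index~$e$. Its monodromy is
conjugate to $\beta_S^e$, so $e\chi(\beta_S)=0$, and $e\ge3$ because $n$ is odd.
Therefore the fibers over a twisted cusp have total weight at most $6N$.

If there are $c'$ twisted regions, we obtain $15c-9c'>4\iota$.
By~\eqref{eq.genus}, this reads
\[
3\iota+15(\nu_2-1)+20\nu_3+18c'<45.
\]
Recall that $\iota>3$. If $c'>0$, then $\nu_3=0$ and $\iota<9$, so $\iota=6$.
Then $\nu_2\ge2$, and the inequality fails. Thus $c'=0$.

If $\nu_3=0$, then $3n\mid\iota<15$ by Lemma~\ref{lem.sum}, so $\iota=9$ and
$n=3$. Otherwise $\nu_3=1$, $\iota\in\{4,7\}$, and $n\mid\iota$, so
$\iota=n=7$. In both cases $\nu_2$ is odd and less than~$3$.

Finally, in both cases $3c\le\iota$. Since $n_2\le Nc$ and
$3q\ge N\iota+6n_3$, we have $n_2+2n_3\le q$, that is, $\mu'\ge2q$.
\end{proof}

\section{The fundamental group}\label{S.groups}

In \ref{s.rel}--\ref{s.7}, we keep the hypotheses of
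Proposition~\ref{prop.red}. All relations are written in~$\bpi$.

\subsection{The relations}\label{s.rel}
The dart $o$ and its vertex form the \emph{insertion}. Remove it and merge the
two other edges at this vertex. If $\iota=9$, the resulting graph is either the
theta graph, with regions of sizes $2,2,2$, or two loops joined by a bridge,
with sizes $1,1,4$. If $\iota=7$, it is a loop joined by a bridge to a
monovalent vertex, with sizes $1,3$. The insertion adds $2$ to the region into
which it points and $1$ to the region on the other side of the edge.

Let $l$ and $m$ be the sizes of the regions of $o$ and $o\delta$ in~$\Sk$; the
insertion points into the first one. The triples $T$ and $T\delta$ give
\begin{equation}\label{eq.lm}
\{a_0,u^2\}_l=1,\qquad\{a_0,a_1\}_m=1.
\end{equation}

Suppose that $\{t_1,t_2\}_s=1$ in $\pi$ and that $t_1,t_2$ generate~$\bpi$. Then
$(t_1t_2)^s$ is central in $\pi$, and so is $(t_1t_2)^{s/2}$ if $s$ is even.
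Since $u$ has odd order, this applies to $a_0,u^2$. Put $w=a_0u^2=vu$. Then
\begin{equation}\label{eq.w}
w^l=1,\qquad w^{l/2}=1\ \text{ if $l$ is even},\qquad
(vu^3)^2=1\ \text{ if $l=3$}.
\end{equation}
The last relation holds because the braid relation implies
$(t_1t_2^2)^2=(t_1t_2)^3$.

If a vertex adjacent to the insertion carries a loop, then $o\sigma_2\delta$ or
$o\sigma_1^{-1}\delta$ is a region of size one. The first two entries of the
corresponding triple are $(v^2u^2v^{-2},a_0)$ or $(v^2a_{-1}v^{-2},u^2)$.
Equating them gives, respectively,
\begin{equation}\label{eq.loop}
v^2=uvu^2\qquad\text{or}\qquad v^2=u^2vu.
\end{equation}

Finally, let $\iota=7$, and let $(t_1,t_2,t_3)$ be a triple at the dart fixed
by~$\delta$. Then $\delta$ acts on it as conjugation by $\rho^i$ with
$3i\equiv1\bmod7$, that is, by $\rho^{-2}$. Thus $t_2=\rho^{-2}t_3\rho^2$ and
$t_1=\rho^{-2}t_2\rho^2$, and $t_1t_2t_3=\rho$ becomes $(t_3\rho^2)^3=1$. Up to
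conjugation by powers of $\rho$, the third entry is constant along a region.
Since $a_{-1}=v^{-1}a_0v$, we get
\begin{equation}\label{eq.mono}
(a_0v^4)^3=1\qquad\text{or}\qquad(u^2v^4)^3=1,
\end{equation}
according to whether the monovalent vertex lies in the region of $o$ or
of~$o\delta$.

\subsection{Index nine}\label{s.9}
Here $v^3=1$, and the order of $u$ is prime to~$6$.

\subsubsection{The insertion is on the bridge}
Both relations~\eqref{eq.loop} hold. The first gives $u=(uv)^{-2}$, so $\bpi$ is
cyclic. This case does not occur.

\subsubsection{The insertion is outside a loop}
Here $m=2$, so $a_1$ commutes with $a_0$ and~$a_2$. As
$a_0a_1a_2u^3=v^3=1$, it commutes with $u^3$, hence with~$u$. So $\bpi$ is
abelian, and this case does not occur.

\subsubsection{The insertion is inside a loop}\label{s.A5}
Here $(l,m)=(3,5)$. Substitute $u=v^{-1}w$ in~\eqref{eq.w} to get
$w^3=(w^{-1}v^{-1}wv^{-1})^2=1$. The three elements $v_i=w^{-i}v^{-1}w^i$
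therefore satisfy $v_i^3=(v_iv_j)^2=1$ for $i\ne j$. This is Carmichael's
presentation of $\Alt_5$, see~\cite{CM}. Hence the normal closure of $v$ is
$\Alt_5$. The quotient by it is generated by $u=w$ and has order dividing
$\gcd(3,r)=1$. Thus $\bpi\cong\Alt_5$, the order of $u$ is $5$, and
$d\equiv28\bmod30$.

The braids $\sigma_1^3,\Delta\in\tH$ permute the strands transitively, so $B$ is
irreducible. The group $[\pi,\pi]$ is a perfect central extension of $\Alt_5$,
hence $\Alt_5$ or $\SL(2,\F_5)$. The entries of $T$ have order $5$ in $\bpi$;
lift them to unipotent elements of $\SL(2,\F_5)$. This lift commutes with the
braid action, so it defines an epimorphism
$\pi_1(\C^2\setminus B)\to\SL(2,\F_5)$. A meridian of $L$ maps to $\pm1$.
Multiply the three matrices by a scalar in $\bar\F_5$ whose $d$-th power is this
sign. We obtain a representation of $\pi$ whose image has commutant
$\SL(2,\F_5)$. Hence $[\pi,\pi]\cong\SL(2,\F_5)$.

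\subsubsection{The theta graph}\label{s.theta}
Here $(l,m)=(4,3)$, so $\bpi$ is a quotient of
\[
\TT_r=\langle u,v\mid u^r=v^3=(vu)^2=1\rangle.
\]
In any group in which $(vu)^2=1$, one has $\{a_0,u^2\}_4=1$,
$a_1=v^{-1}u^{-3}$, and $a_{-2}=u^{-3}v^{-1}$. Since $a_0a_1=v^2u^{-2}$, in such
a group
\begin{equation}\label{eq.theta}
\{a_0,a_1\}_3=1\iff v^2a_{-2}v^{-2}=a_1\iff[u^3,v^3]=1.
\end{equation}

The group $\tH$ is generated by $\Delta$, $\sigma_1^4$, and
$\delta\sigma_1^3\delta^{-1}$. By~\eqref{eq.theta}, the last two fix the triple
$T$ in $\TT_r$, and $\Delta$ conjugates it by $v=\rho^2$. Hence each
$\beta\in\tH$ conjugates this triple by $\rho^{\chi(\beta)}$. In particular, $M$
fixes it, and $\pi$ maps onto $\TT_r$ by Proposition~\ref{prop.pres}. The center
of $\TT_r$ is trivial, so $\bpi\cong\TT_r$. The three generators act on the
strands through the transposition $(13)$, so $B$ has two components.

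\subsection{Index seven}\label{s.7}
Here $v^7=1$, and the order of $u$ is prime to~$14$.

\subsubsection{The insertion is on the bridge}\label{s.21}
Here $l=6$, so $w^3=1$. With $u=v^{-1}w$, either relation~\eqref{eq.loop}
becomes $w^{\pm1}vw^{\mp1}=v^4$. Hence $\bpi\cong\Z_7\rtimes\Z_3$, the order of
$u$ is $3$, and $d\equiv36\bmod42$. The Schur multiplier of this group is
trivial, so $[\pi,\pi]\cong\Z_7$. As $\tH$ contains a conjugate of $\delta$, the
curve is irreducible.

\subsubsection{The insertion is outside the loop}
Here $(l,m)=(5,2)$. Put $b_i=v^ia_0v^{-i}$, $i\in\Z_7$. Since $b_{-1}=a_{-1}$,
the elements $b_i$ and $b_{i+1}$ commute. We have $u=b_0^{-1}v$ and
$w=b_1^{-1}v^2$. The first relation~\eqref{eq.mono} and the relation $w^5=1$ give
\[
v^2=b_{i+3}b_ib_{i+4}\quad(i\in\Z_7),\qquad v^3=b_2b_0b_5b_3b_1.
\]
For $s=b_1ub_1^{-1}$, it follows that
\begin{align*}
s^2&=b_0^{-1}b_3^{-1}v^2=b_4,\\
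s&=b_1b_0^{-1}b_2^{-1}v=b_1b_5b_3b_1v^{-2}=b_1b_5v^{-2}b_5b_3=b_4^{-1}b_5b_3.
\end{align*}
Since $s$ has odd order, it is a power of~$b_4$. So $b_5$ lies in the abelian
group $\langle b_3,b_4\rangle$. This subgroup is thus normalized by $v$, and it
contains all $b_i$, hence $v^2$ and~$v$. So $\bpi$ is abelian, and this case
does not occur.

\subsubsection{The insertion is inside the loop}
Here $(l,m)=(3,4)$, and \eqref{eq.w} and~\eqref{eq.mono} give the relators
\[
R_1=(vu)^3,\qquad R_2=(vu^3)^2,\qquad R_3=(u^2v^4)^3.
\]
We first show that $K=v\langle a_0,a_1\rangle v^{-1}$ is the whole group. By
$R_1$ and $R_2$, one has $vuv=u^2vu^2$, that is, $va_1v^{-1}=u^2$. By~$R_3$,
\[
va_0a_1v^{-1}=v^3u^{-2}v^{-1}=u^2\cdot v^4u^2v^{-4}.
\]
Hence $K$ contains $u$ and $v^4uv^{-4}$. Write $[i]$ for the coset $Kv^i$, so
that $u$ fixes $[0]$ and~$[4]$. Applying the relators to cosets, we find in turn
\[
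\begin{array}{ll}
R_2\text{ at }[6]\text{ and }[3]:&[1]u^3=[6],\quad[5]u^3=[3];\\
R_3\text{ at }[0]:&[1]u^2=[3];\\
R_1\text{ at }[6]:&[1]uvu=[6],\quad\text{whence }[1]u=[2].
\end{array}
\]
Thus $u$ acts by $[5]\mapsto[1]\mapsto[2]\mapsto[3]\mapsto[6]$. Put $Y=[5]u^6$.
Then $R_2$ at $[2]$ gives $Yv=[5]u^{-1}$, and $R_3$ at $[5]$ gives
$Yv^4=[5]u^{-1}$. So $v$ fixes $Y$, and $[5]u^7=[5]$. As the order of $u$ is
prime to $7$, we get $[5]=[5]u=[1]$. Hence $v\in K$ and $K=\bpi$.

By the observation preceding~\eqref{eq.w}, the element $s=a_0a_1=v^2u^{-2}$ now
satisfies $s^2=1$. Then $u^2=sv^2$, and $R_3$ reads $(sv^{-1})^3=1$, or
$vsv=sv^{-1}s$. So $u^2$ is conjugate to $v^{-1}$, which has order~$7$. This
case does not occur either.

\subsection{Proof of Theorem~\ref{th.main} and Corollary~\ref{cor.main}}
\label{proof.main}
The three surviving cases \ref{s.theta}, \ref{s.A5}, and~\ref{s.21} give items
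(1), (2), and~(3), respectively. It remains to construct the curves.

Let $H$ be the subgroup defined by the corresponding skeleton. Identify $X_H$
with $\PP^1$ so that the point of order two is $\infty$ and the point of order
three, if any, is~$0$. If $\iota=9$, let $\varphi$ be a generic polynomial of
degree $q/3$. If $\iota=7$, let it be the cube of a generic polynomial of
degree~$q/7$.

Let $j$ be the composition of $\varphi$ with the $j$-map of~$X_H$. It has degree
$3q$, and $j(\infty)=1728$. Its zeros have orders divisible by three, and the
finite zeros of $j-1728$ have even orders. Hence
\[
j=1728\cdot\frac{4g_2^3}{4g_2^3+27g_3^2}
\]
with coprime $g_2,g_3$ as in~\eqref{eq.f}. The curve $y^3+g_2y+g_3=0$ has no
triple fibers, and its singularities are those stated. Its group $M$ lies in a
conjugate of $\tH$ containing~$\Delta$. This conjugate is $\tH$ itself, since
$\Delta$ fixes only one dart. Moreover, $M$ is generated by conjugates in $\tH$
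of the braids~$\beta_S$.

Consider the following groups with generators $u,v$:
\begin{enumerate}
\item the group $\TT_r$, as in~\ref{s.theta};
\item $\PSL(2,\F_5)$, with
$u=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and
$v=\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$;
\item the group $\Z_7\rtimes\Z_3$, as in~\ref{s.21}.
\end{enumerate}
In each of them $u^r=v^q=1$, and two of the braids $\beta_S$ fix~$T$. Indeed,
\eqref{eq.lm} holds in the first two groups, while $w^3=1$ and the appropriate
relation~\eqref{eq.loop} hold in the third. These two braids and $\Delta$
generate~$\tH$. So $\tH$ acts on $T$ through conjugation by powers of $\rho$,
which defines a homomorphism $\chi$ as before. If $\iota=9$, there is a third
region, and it is untwisted by Lemma~\ref{lem.sum} with $n=3$. Hence $M$ fixes
$T$, and $\pi$ is nonabelian by Proposition~\ref{prop.pres}.

These curves have $\mu'=2q$ or $15q/7$. By Proposition~\ref{prop.red}, the image
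of $M$ in $\Gamma$ has index $9$ or $7$, so it equals~$H$. Thus each curve falls
under the required item. The corollary follows from the theorem and the last
assertion of Proposition~\ref{prop.red}. \qed

\subsection{Proof of Theorem~\ref{th.beyond}}\label{proof.beyond}
(1) Let $f$ define one of the sextics~\eqref{eq.sets}, and let $\varphi$ be a
generic monic polynomial of degree $q/5$. The polynomial $f(\varphi(x),y)$ has
the form~\eqref{eq.f} and $\mu'=11q/5$. Its monodromy group is contained in that
of~$f$. For the sextic, $\bpi=\Alt_5$ and $u^3=v^5=1$. Since $3\mid r$ and
$5\mid q$, Proposition~\ref{prop.pres} gives the epimorphism.

(2) Take the theta graph, place the cusp of width two at $0$, and repeat the
construction of~\ref{proof.main} with $\varphi=x^e$. Then replace $(g_2,g_3)$ by
$(x^2g_2,x^3g_3)$. The new curve has $q=3e+2$ and the stated singularities. Its
group $M$ is generated by $\Delta^q$ and the monodromies about the fibers
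$x\ne0$. The latter are conjugate in $\tH$ to $\sigma_1^4$ or
$\delta\sigma_1^3\delta^{-1}$. By~\eqref{eq.theta}, all these braids fix $T$ in
$\TT_q=\langle u,v\mid u^3=v^q=(vu)^2=1\rangle$.

(3) Assume that $\pi$ is nonabelian. A triple fiber without a triple point has
$k=0$ and $\epsilon\le4$, so Lemma~\ref{lem.triple} excludes all triple fibers.
Hence $N\iota=3q$. Moreover, at each finite preimage of an elliptic point of
$X_H$, the ramification index of $\varphi$ is divisible by the order of that
point. By Lemma~\ref{lem.small}, $\iota=q$ or~$3q$.

If $\iota=q\equiv2\bmod3$, then $\nu_3\ge2$. The cubic map $\varphi$ is then
totally ramified over two points of order three, so it is unramified over the
points of order two. This is impossible. Thus $N=1$, $\nu_2=1$, and $\nu_3=0$.
Now $n_2=c=(q+3)/2$, and \eqref{eq.mu} gives $\mu'=(5d-8)/2$. \qed

\section{Sextics over an arbitrary field}\label{S.p}

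In this section, $d=6$.

\subsection{Non-simple complex sextics}

\begin{lemma}\label{lem.nonsimple}
A complex sextic satisfying $(*)$ with a non-simple singular point and a
nonabelian group is projectively equivalent to~$B_0$. The group of $B_0$ has
$\bpi\cong\Z_3*\Z_5$.
\end{lemma}

\begin{proof}
Shift so that $g_1=0$, and let the point lie over $x=0$. Being non-simple means
that $x^4\mid g_2$ and $x^6\mid g_3$. Hence $\deg j\le3$, and $j$ is constant by
Lemma~\ref{lem.small}. As $j(\infty)=1728$, we have $g_3=0$. By
Lemma~\ref{lem.triple}, $g_2$ has no simple root, so $g_2=x^5$. For this curve
$M=\langle\Delta^5\rangle$, and Proposition~\ref{prop.pres} gives the group.
\end{proof}

From now on, the ground field $\Bbbk$ has characteristic $p>0$.

\subsection{Tame coverings}
Let $X\to\PP^2$ be an embedded resolution of~$B$. Let $D\subset X$ be a simple
normal crossing divisor containing the total transform of~$B$. Fix a finite
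quotient $G$ of $\pi^t$, and let $Y\to X$ be the corresponding normal covering.

We use Abhyankar's lemma, see~\cite{GM}. The components of the preimage of one
component of $D$ are pairwise disjoint. The stabilizer of a point of $Y$ is
abelian, of order prime to $p$, and is generated by the inertia groups of the
components through that point. A compatible choice of roots of unity gives each
component $A'$ over $D$ a generator $g(A')$ of its inertia group, and this
assignment is $G$-equivariant.

\begin{lemma}\label{lem.chain}
Let $A\cong\PP^1$ be a component of $D$ meeting the rest of $D$ in at most two
points, and let $A'$ be a component over~$A$. Then $A'$ has a single point over
each of these points, and these points of $A'$ have the same stabilizer. If
$A_1',A_2'$ are the other components through them, then
\[
g(A_1')\,g(A')^{A\cdot A}\,g(A_2')=1,
\]
where a missing component is omitted.
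\end{lemma}

\begin{proof}
A connected tame covering of $\PP^1$ with at most two branch points is cyclic
and totally ramified. This gives the first assertions, and shows that the
stabilizer $G'$ of $A'$ is abelian of order $s$ prime to~$p$. The map
$Y/G'\to X$ is \'etale along the image $\bar A\cong A$ of~$A'$. For a character
of $G'$, take a rational eigenfunction $h$ on~$Y$. The divisor of $h^s$ on
$Y/G'$ has degree zero on $\bar A$. Modulo $s$, this says that the character is
trivial on the displayed product.
\end{proof}

The lines through $P$ define a ruling $X\to\PP^1$. None of these lines lies
in~$B$. So each fiber has a component of multiplicity one over which $Y$ is
unramified. The Stein factorization of $Y\to\PP^1$ is therefore \'etale over
$\PP^1$, and the fibers of $Y\to\PP^1$ are connected.

Suppose that a fiber of $X$ is a chain in $D$ and that Lemma~\ref{lem.chain}
applies to all its components except one,~$C$. Each connected component of the
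preimage of the other curves of this fiber meets the preimage of $C$ exactly
once. So the preimage $C'$ of $C$ is connected, hence irreducible. Therefore
\begin{equation}\label{eq.central}
g(C')\text{ is central in }G.
\end{equation}

\begin{lemma}\label{lem.tame}
The group $\pi^t$ is abelian in each of the following cases:
\begin{enumerate}
\item $p=3$ or $5$;
\item after a shift, $g_1=0$, and $g_2,g_3$ vanish at some point to orders $i,k$
with $3i>2k$ and $k\in\{1,2,4\}$;
\item after a shift, $g_1=g_3=0$, and $g_2$ has a root of multiplicity
$k\in\{1,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolution of $P$, together with $L$, is a chain $E,E_3,C,E_2,L$ with
self-intersections $-3,-2,-1,-3,-1$. The curve $B$ meets $C$ and $L$ once each.
The curve $E$ is a section of the ruling, and the other four curves form a
fiber. Include $L$ in $D$, with trivial inertia.

Choose a chain in $Y$ over this chain, and put $\rho=g(E')$.
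Lemma~\ref{lem.chain} and~\eqref{eq.central} show that $g(E_3')=\rho^3$ and that
\[
g(C')=\rho^5=g(E_2')^3
\]
is central. The covering $C'\to C$ is tame, with group $G/\langle g(C')\rangle$
and at most three branch points. Suppose that $\rho$ or $g(E_2')$ is central.
Then the quotient of $G$ by its center is the group of a tame covering of
$\PP^1$ with at most two branch points. It is cyclic, so $G$ is abelian. As
inertia groups have order prime to $p$, this proves~(1).

In cases (2) and (3), let the point in question be $x=0$. Resolve $B$ at the
origin by toric blow-ups whose fan includes the ray $(3,k)$ in case~(2), or
$(2,k)$ in case~(3). The fiber becomes a chain, which we include in~$D$.
Then \eqref{eq.central} applies to the curve $C_0$ of that ray.

Along the chain from $E$ to $C_0$, the inertia generators satisfy the same
recurrence as the primitive vectors of the rays, by Lemma~\ref{lem.chain}. The
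ray $(0,-1)$ of $E$ gives $\rho$, and the ray $(1,0)$ of the line $x=0$
gives~$1$. Hence $g(C_0')=\rho^{-k}$ is central. Since $k$ is prime to $5$, the
element $\rho$ is central.
\end{proof}

\subsection{Lifting}
Let $p\ne3$. The remainders of $f$ and $f_x$ on division by $f_y$, as
polynomials in $y$, have the form $h_1+h_2y$ and $h_3+h_4y$. The degrees of
$h_1,\dots,h_4\in\Bbbk[x]$ are at most $7,5,6,4$, respectively. Put
$\Omega=h_1h_4-h_2h_3$. The condition $\Omega=0$ is invariant under shifts. Let
$\mathcal T=\Bbbk[x,y]/(f,f_x,f_y)$ be the product of the Tjurina algebras of
the affine singular points.

\begin{lemma}\label{lem.lift}
If $\Omega\ne0$, then $\dim\mathcal T\le11$, and $B$ lifts to a sextic over the
Witt ring $W=W(\Bbbk)$ with a simultaneous embedded resolution.
\end{lemma}

\begin{proof}
The two remainders define an injection
$\mathcal O\oplus\mathcal O(1)\to\mathcal O(7)\oplus\mathcal O(5)$ of sheaves
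on~$\PP^1$. Its cokernel has length $11$, and the sections of the cokernel map
onto~$\mathcal T$. Since $H^1(\mathcal O\oplus\mathcal O(1))=0$, the monomials
$x^i$, $i\le7$, and $x^iy$, $i\le5$, span~$\mathcal T$.

Each singular germ of $B$ has a lift with a simultaneous resolution. Indeed,
lift the centers of its resolution to sections over $W$, preserving their
incidences with the exceptional curves. Let $Z$ be the exceptional part of the
total transform of the germ. On the special fiber, $-Z$ has nonnegative degree
on each exceptional curve, so $H^1(\mathcal O(-Z))=0$ by
\cite[Theorem~12.1]{Lipman}. Hence the equation of the germ lifts to a section
of $\mathcal O(-Z)$ over~$W$. Its total transform has relative normal crossings,
because it has normal crossings on the special fiber.

Take any lift of $f$ of the same shape. Suppose that it agrees with the chosen
local lifts modulo $p^s$, up to units and local coordinate changes. The
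discrepancy modulo $p^{s+1}$ is an element of~$\mathcal T$. It is removed by
adding $p^s$ times a combination of the spanning monomials. In the limit we
obtain a polynomial $\tilde f$ realizing all the local lifts.

A shift by $\kappa x^2$, with $\kappa\in pW$, removes the monomial $x^7$ and
makes $\tilde f$ a sextic. Its Newton polygon at $P$ is unchanged, with unit
coefficients at the vertices. So the toric resolution of $P$ is simultaneous as
well.
\end{proof}

\begin{lemma}\label{lem.insep}
Let $p\ne3,5$ and $\Omega=0$. Then either $\pi^t$ is abelian or $B$ is
projectively equivalent to~$B_0$. If $p\ge7$, then $B$ has no point of
type~$\bA_3$.
\end{lemma}

\begin{proof}
Let $p\ge7$, and shift so that $g_1=0$. Then $3\Omega=3g_2'g_3-2g_2g_3'$. At a
point of type $\bA_3$, the function $j$ would have a pole of order four. Then
$j'\ne0$, which contradicts $\Omega=0$.

Suppose that $g_3\ne0$. At every point, the orders $i,k$ of $g_2,g_3$ satisfy
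$3i\equiv2k\bmod p$. Since $3\deg g_2>2\deg g_3$, there is a point at which
$3i-2k\ge p$. As $i\le5$, we get $k\le4$, and the congruence excludes $k=0$
and~$3$. So Lemma~\ref{lem.tame}(2) applies.

If $p=2$, then $\Omega=(g_1g_2+g_3)g_2'$ and $g_2'\ne0$. Hence
$f=(y+g_1)(y^2+g_2)$, and a shift makes $g_1=g_3=0$.

It remains to treat $f=y^3+g_2y$. The quintic $g_2$ has a root of odd
multiplicity~$k$. If $k\le3$, Lemma~\ref{lem.tame}(3) applies. If $k=5$, the
curve is equivalent to~$B_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.p}}\label{proof.p}
Over $\C$, the statement is the union of Theorem~\ref{th.D} and
Lemma~\ref{lem.nonsimple}. The case $p=0$ follows by the Lefschetz principle.
The cases $p=3,5$ are given by Lemma~\ref{lem.tame}. So let $p=2$ or $p\ge7$.

We use Grothendieck's specialization theorem \cite[Expos\'e~XIII]{SGA}. For the
complement of a relative normal crossing divisor in a smooth proper $W$-scheme,
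the fundamental group of the geometric generic fiber maps onto the tame group of
the special fiber. This map is an isomorphism on the maximal prime-to-$p$
quotients.

The curve $B_0$ lifts by its own equation, with a simultaneous toric resolution.
The group $\Z_3*\Z_5$ has the nonabelian quotient $\Z_5\wr\Z_3$, of order prime
to~$p$. Hence $\pi^t$ is nonabelian for~$B_0$.

Let $B$ be any other sextic. If $\Omega=0$, Lemma~\ref{lem.insep} shows that
$\pi^t$ is abelian and that $B$ does not fall under item~(1).

If $\Omega\ne0$, take the lift given by Lemma~\ref{lem.lift}. It has the same
singularities as~$B$. By semicontinuity, its affine Tjurina number is at most
$11$. So it is not equivalent to $B_0$, for which this number is~$13$. Thus
$\pi^t$ is abelian unless $B$ has one of the sets~\eqref{eq.sets}.

Suppose that it does. If $p\ge7$, each of the two groups in Theorem~\ref{th.D}
has a finite quotient of order prime to $p$ into which its commutant injects.
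Hence $[\pi^t,\pi^t]\cong\SL(2,\F_5)$.

Finally, these sets cannot occur with $p=2$ and $\Omega\ne0$. In characteristic
zero, both have affine Tjurina number $11$, and both contain a cusp $\bA_2$,
which contributes~$2$. In characteristic two, both partial derivatives at a cusp
lie in the square of the maximal ideal, so the cusp contributes at least~$3$. By
semicontinuity at the other points, $\dim\mathcal T\ge12$. This contradicts
Lemma~\ref{lem.lift}. \qed

\begin{thebibliography}{99}
\bibitem{AD} A.~Akyol, A.~Degtyarev, \emph{Geography of irreducible plane
sextics}, Proc. Lond. Math. Soc. \textbf{111} (2015); arXiv:1406.1491.
\bibitem{CM} H.~S.~M.~Coxeter, W.~O.~J.~Moser, \emph{Generators and relations
for discrete groups}, 4th ed., Springer, 1980.
\bibitem{dessins} A.~Degtyarev, \emph{Plane sextics via dessins d'enfants},
Geom. Topol. \textbf{14} (2010); arXiv:0812.3258.
\bibitem{E8} A.~Degtyarev, \emph{Plane sextics with a type $\bE_8$ singular
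point}, Tohoku Math.~J. \textbf{62} (2010); arXiv:0902.2281.
\bibitem{dihedral} A.~Degtyarev, \emph{Dihedral coverings of trigonal curves},
Indiana Univ. Math.~J. \textbf{61} (2012); arXiv:1005.1038.
\bibitem{book} A.~Degtyarev, \emph{Topology of algebraic curves. An approach via
dessins d'enfants}, De Gruyter, 2012.
\bibitem{Alexander} A.~Degtyarev, \emph{The Alexander module of a trigonal
curve}, Rev. Mat. Iberoam. \textbf{30} (2014); arXiv:1008.2550.
\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{GM} A.~Grothendieck, J.~P.~Murre, \emph{The tame fundamental group of a
formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture
Notes in Math. 208, Springer, 1971.
\bibitem{Lipman} J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
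(1969).
\bibitem{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).
\bibitem{Ucer} M.~\"U\c{c}er, \emph{On the Alexander invariants of trigonal
curves}, arXiv:2003.05802.
\end{thebibliography}

\end{document}
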